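\documentclass[a4paper,12pt,reqno,oneside]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\uy}{\underline{y}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\powerseries}[2]{#1 [\![ #2 ]\!]}
\newcommand{\defterm}[1]{\textbf{#1}}
\newcommand{\wsum}[1]{\sideset{}{'}\sum_{#1}}
\DeclareMathOperator{\Sin}{Sin}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
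\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[A determinant proof of height bounds for G-functions]{A determinant proof of explicit height bounds for global relations between G-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Orr's explicit form of the Bombieri--Andr\'e height bound for non-trivial global relations between values of G-functions.
The proof applies the product formula to two determinants of Taylor coefficients, whose ratio is a power of the point of evaluation.
It needs neither Siegel's lemma nor Pad\'e approximants, and it gives a stronger bound: for a relation of degree~$\delta$ between $\mu$ G-functions, the factor $\delta^{3(\mu-1)}$ is replaced by~$\delta^{2(\mu-1)}$.
\end{abstract}

\maketitle

\section{Introduction}

G-functions are power series which solve linear differential equations and whose coefficients are algebraic numbers with at most exponential growth of heights.
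Bombieri \cite{Bom81} showed that, if their values at an algebraic point~$\xi$ satisfy the same unexpected polynomial relation at every place where $\xi$ is small, then the height of~$\xi$ is bounded polynomially in the degree of the relation.
In the form given to it by Andr\'e \cite[VII]{And89}, this principle of global relations is the source of the height bounds in the G-functions method for unlikely intersections (see \cite{And25}).

Orr has recently made the principle fully explicit.
His main theorem is \cite[Thm.~4.2]{Orr26}, from which he derives his other bounds.
The purpose of this paper is to prove that theorem, in a sharper form, by a direct argument.

\subsection{Height bound for relations between G-functions}

For a single relation, the result is as follows.
The terminology is explained in section~\ref{sec:definitions}.

\begin{theorem} \label{intro-thm}
Let $(y_1,\dotsc,y_\mu)$ be a vector of G-functions which solves a differential operator~$\Lambda$ of finite size, and let $(r_v)$ be an acceptable system of radii.
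If $\xi \neq 0$ is an ordinary point of~$\Lambda$ at which there is a non-trivial $(r_v)$-global relation of degree~$\delta \geq 1$, then
\[ h(\xi) \leq C \delta^{2(\mu-1)} (\log(\delta)+1), \]
where $C$ is explicit and independent of $\xi$ and~$\delta$ (Corollary~\ref{single-relation}).
\end{theorem}

The corresponding exponent of Bombieri, Andr\'e and Orr is $3(\mu-1)$; see \cite[Cor.~4.5]{Orr26}.
The main result, Theorem~\ref{main}, deals with $\kappa$ independent relations lying in the span of $\lambda$ monomials.
Its leading term is proportional to $\lambda^2/\kappa$, compared with $\lambda^3/\kappa^2$ in \cite[Thm.~4.2]{Orr26}, and the size of~$\Lambda$ does not appear in it.
Orr's inequality follows term by term (Corollary~\ref{orr-thm}).

\subsection{Method of proof}

Let $P$ be a global relation at~$\xi$, and put
\[ f = P(y_1,\dotsc,y_\mu), \qquad g = f/(1-X/\xi). \]
The proof rests on three observations.
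\begin{enumerate}
\item Since $P$ is global, the division does not spoil convergence. So the exponential growth rate of the coefficients of~$g$ is bounded independently of~$\xi$.
\item Since $P$ is non-trivial, $g$ behaves algebraically as if it had a pole at~$\xi$. So its derivatives are linearly independent modulo polynomial combinations of monomials in the~$y_i$.
\item The difference $X^ng - \xi^ng$ is a polynomial multiple of~$f$.
\end{enumerate}
We form a determinant from the Taylor coefficients of polynomial combinations of the monomials, together with those of $t$ derivatives of~$g$.
By~(2), it is non-zero.
By~(3), replacing $g$ with~$X^ng$ multiplies it by~$\xi^{nt}$.
By~(1), the ratio of the two determinants has height $O(\lambda^2n^2)$.
Taking $t$ proportional to~$n$ bounds~$h(\xi)$.

\subsection{Previous results}

The proof in \cite{Orr26} starts from a corrected version of Andr\'e's inequality \cite[VII, 3.5]{And89}, which is established in \cite[IV, 5 and VII, 2 and~3]{And89}.
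That inequality, like the earlier ones of Bombieri \cite{Bom81} and D\`ebes \cite{Deb86}, comes from auxiliary functions constructed by Siegel's lemma, together with arithmetic estimates for the differential equation at the point~$\xi$.
Orr then optimises a parameter, reduces to linearly independent G-functions and passes to symmetric powers of~$\Lambda$.
None of these steps is needed here.
We quote only two classical facts about differential equations, neither of which involves $\xi$ or any relation between values: Shidlovsky's lemma and the regularity of operators of finite size.

Several of the ingredients have been used elsewhere.
Dividing by $1-X/\xi$ at a supposed zero is the idea behind B\'ezivin and Robba's proof of the Lindemann--Weierstrass theorem \cite{BR89} and Andr\'e's proof of the Siegel--Shidlovsky theorem \cite{And00}.
Replacing Siegel's lemma by determinants is due to Laurent \cite{Lau91}, and Bertrand \cite{Ber12} applied this to E-functions.
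Indexing the rows by orders of vanishing is familiar from Bost's slope method \cite{Bos01}, and is combined with Shidlovsky's lemma by Calegari, Dimitrov and Tang \cite{CDT24}.
The comparison of the determinants for $g$ and~$X^ng$ appears to be new.

Orr applies his theorem to unlikely intersections with lines in tori.
For completeness, section~\ref{sec:tori} gives an elementary proof of that application, of the same kind as the arguments of Bombieri, Masser and Zannier \cite{BMZ99}.
It is independent of the rest of the paper.

\section{Definitions: Heights, differential operators and relations} \label{sec:definitions}

Our definitions and normalisations agree with those of \cite{Orr26}.

\subsection{Heights and sizes}

Let $K$ be a number field.
For each place~$v$ of~$K$, the absolute value $\abs{\cdot}_v$ extends one of the usual absolute values on~$\QQ$.
The symbol $\sum'$ denotes a sum over places with weights $[K_v:\QQ_v]/[K:\QQ]$.
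Thus the height of $\alpha \in K$ is $h(\alpha) = \sum'_v \log^+\abs{\alpha}_v$, and the archimedean weights add up to~$1$.

Let $\uy = (y_1,\dotsc,y_\mu)$, where $y_i = \sum_j y_{ij}X^j \in \powerseries{K}{X}$.
Write $R_v(\uy)$ for the smallest of the $v$-adic radii of convergence of the~$y_i$.
The \defterm{size} of~$\uy$ is
\[ \sigma(\uy) = \limsup_{u \to \infty} \frac{1}{u} \wsum{v} \log a_v(u),
   \quad \text{where } a_v(u) = \max_{i \leq \mu,\; j \leq u} \max \{ 1, \abs{y_{ij}}_v \}. \]
A \defterm{G-function} is a power series of finite size which satisfies a non-zero homogeneous linear differential equation over~$\Qbar(X)$.

\subsection{Differential operators}

Let $\Lambda = d/dX - \Gamma$, where $\Gamma$ is a $\mu \times \mu$ matrix over~$K(X)$.
Define matrices $\Gamma_{[k]}$ by $\Gamma_{[0]} = I$ and $\Gamma_{[k+1]} = \Gamma_{[k]}\Gamma + \Gamma_{[k]}'$, so that the $k$-th derivative of any solution~$\uy$ is $\Gamma_{[k]}\uy$.
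The \defterm{size} of~$\Lambda$ is
\[ \sigma(\Lambda) = \limsup_{u \to \infty} \frac{1}{u} \wsum{v \nmid \infty} \log^+ \max_{k \leq u} \norm{\Gamma_{[k]}/k!}_{v}, \]
where the norm is the largest $v$-adic Gauss norm of an entry.

A point $a \in \Qbar$ is \defterm{ordinary} if $\Gamma$ has no pole at~$a$, and is a \defterm{singularity} otherwise.
A singularity is \defterm{apparent} if $\Lambda$ has a fundamental matrix of solutions~$U$ with entries in $\powerseries{\Qbar}{X-a}$.
The set of non-apparent singularities in~$\Qbar$ is denoted $\Sin(\Lambda)$.

\begin{remark} \label{good-apparent}
The statements in \cite{Orr26} also allow $\xi$ to be a ``good'' apparent singularity, meaning that $U(\xi)$ is invertible.
In that case $\Gamma = U'U^{-1}$ has no pole at~$\xi$.
So nothing is lost by considering only ordinary points.
\end{remark}

\subsection{Relations}

\begin{definition}
A \defterm{functional relation} between $y_1,\dotsc,y_\mu$ is a polynomial $\tilde P \in \Qbar[X][Y_1,\dotsc,Y_\mu]$, homogeneous in the~$Y_i$, such that $\tilde P(X,\uy) = 0$.
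The \defterm{trivial relations at~$\xi$} are the specialisations of functional relations at $X=\xi$.
\end{definition}

\begin{definition}
A system of radii $r_v > 0$, indexed by the places of~$K$, is \defterm{acceptable} if $r_v \leq R_v(\uy)$ for all~$v$ and $\sum'_v \log^+(1/r_v) < \infty$.
A homogeneous polynomial $P \in \Qbar[Y_1,\dotsc,Y_\mu]$ is an \defterm{$(r_v)$-global relation at~$\xi$} if
\[ P(y_1(\xi),\dotsc,y_\mu(\xi)) = 0 \text{ in } K_v
   \quad \text{whenever } \abs{\xi}_v < \min\{1,r_v\}. \]
Here $K$ is first enlarged to contain $\xi$ and the coefficients of~$P$, each place inheriting the radius of the place below it.
\end{definition}

Enlarging~$K$ changes none of the heights, sizes or weighted sums above.

\section{Explicit height bounds for non-trivial global relations} \label{sec:bounds}

\subsection{Set-up: Input to theorems}

In this section, $\uy = (y_1,\dotsc,y_\mu)$ is a vector of G-functions which solves a differential operator~$\Lambda$ of finite size, and $(r_v)$ is an acceptable system of radii for~$\uy$.
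We fix an integer~$s$ and real numbers $H$, $\rho$, $\sigma_y$, $\sigma_\Lambda$ such that:
\begin{enumerate}[(i)]
\item $s \geq \max\{1, \#\Sin(\Lambda)\}$;
\item $H \geq \sum_{a \in \Sin(\Lambda)} h(a)$;
\item $\rho \geq \sum'_v \log^+(1/r_v)$;
\item $\sigma_y \geq \sigma(\uy)$ and $\sigma_\Lambda \geq \sigma(\Lambda)$.
\end{enumerate}

\subsection{Statements of the bounds}

\begin{theorem} \label{main}
Let $\lambda,\kappa,\delta \in \ZZ_{\geq1}$.
Let $m_1,\dotsc,m_\lambda$ be monomials of degree~$\delta$ in $Y_1,\dotsc,Y_\mu$ such that the $\Qbar(X)$-span~$\cM$ of $m_1(\uy),\dotsc,m_\lambda(\uy)$ is closed under~$d/dX$.

Let $\xi \in \Qbar \setminus \{0\}$ be an ordinary point of~$\Lambda$.
Suppose that the $\Qbar$-span of $m_1,\dotsc,m_\lambda$ contains $(r_v)$-global relations $P_1,\dotsc,P_\kappa$ at~$\xi$ which are $\Qbar$-linearly independent modulo the trivial relations at~$\xi$.
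Then
\begin{equation} \label{eqn:main}
h(\xi) \leq 2(s+1)\frac{\lambda^2}{\kappa} \bigl( (\log(\delta)+1)\sigma_y + \rho \bigr)
   + 2\Bigl( \frac{\lambda}{\kappa} + 1 \Bigr)\log(2) + \frac{H}{s+1}.
\end{equation}
\end{theorem}

In view of Remark~\ref{good-apparent}, the following corollary is exactly \cite[Thm.~4.2]{Orr26}.

\begin{corollary} \label{orr-thm}
Under the hypotheses of Theorem~\ref{main}, if $\kappa < \lambda$, then
\begin{align*}
h(\xi) < {} & 8s\frac{\lambda^2}{\kappa^2}(\lambda-\tfrac12) \bigl( (\log(\delta)+1)\sigma_y + \rho \bigr)
\\ & + 6\frac{\lambda}{\kappa}\log(2) + \frac{1}{2s}(\log(\delta)+1)\sigma_\Lambda + \frac{1}{s}H.
\end{align*}
\end{corollary}

\begin{proof}
We have $2(s+1) \leq 4s$, $\;1 < (\lambda-\frac12)/\kappa$ and $2(\lambda/\kappa+1) < 6\lambda/\kappa$, while $\sigma_y$, $\rho$, $\sigma_\Lambda$ and~$H$ are non-negative.
\end{proof}

Taking $\kappa=1$ and using all $\binom{\mu+\delta-1}{\mu-1} \leq \mu\delta^{\mu-1}$ monomials of degree~$\delta$, we obtain the explicit form of Theorem~\ref{intro-thm}.

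\begin{corollary} \label{single-relation}
If there is a non-trivial $(r_v)$-global relation of degree~$\delta \geq 1$ at an ordinary point $\xi \neq 0$ of~$\Lambda$, then
\[ h(\xi) \leq 2(s+1)\mu^2\delta^{2(\mu-1)} \bigl( (\log(\delta)+1)\sigma_y + \rho \bigr)
   + 4\mu\delta^{\mu-1}\log(2) + \frac{H}{s+1}. \]
\end{corollary}

\subsection{Two classical facts}

The first fact combines the theorem of Bombieri and Andr\'e on operators of finite size with Katz's regularity theorem \cite{Kat70}; see \cite[IV, 5]{And89} or \cite[III and VII]{DGS94}.
It is the only place where we use the finiteness of~$\sigma(\Lambda)$.

\begin{theorem} \label{regularity}
An operator of finite size has only regular singularities.
That is, for each embedding $\Qbar \to \CC$ and each $a \in \PP^1(\CC)$, it has a fundamental matrix near~$a$ of the form $V(Z)Z^B$, where $Z$ is the local parameter $X-a$ or~$1/X$, the matrix $V$ is meromorphic at $Z=0$ and $B$ is a constant matrix.
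\end{theorem}

Formal power series solutions at a regular singularity converge.
Hence all local solutions of~$\Lambda$ at an apparent singularity are holomorphic.

The second fact is Shidlovsky's lemma; see \cite[Ch.~3]{Shi89} or \cite{BB85}.

\begin{theorem} \label{shidlovsky}
Let $z_1,\dotsc,z_\ell$ be G-functions, linearly independent over~$\Qbar(X)$, whose $\Qbar(X)$-span is closed under~$d/dX$.
There is a constant~$C$ such that, for all~$n$ and all $p_1,\dotsc,p_\ell \in \Qbar[X]$ of degree at most~$n$, not all zero,
\[ \ord_{X=0} (p_1z_1 + \dotsb + p_\ell z_\ell) \leq \ell n + C. \]
\end{theorem}

\subsection{Proof of Theorem~\ref{main}}

Replacing $r_v$ by $\min\{1,r_v\}$, we may assume that $r_v \leq 1$ for all~$v$.
Choose a $\Qbar(X)$-basis $z_1,\dotsc,z_\ell$ of~$\cM$ from among the $m_i(\uy)$, so that $\ell \leq \lambda$.
Let $W(n)$ be the space of sums $\sum_i p_iz_i$ in which the $p_i \in \Qbar[X]$ have degree less than~$n$.
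Put
\[ f_i = P_i(\uy), \qquad g_i = \frac{f_i}{1-X/\xi}, \qquad
   S = \Sin(\Lambda) \setminus \{0\}, \qquad q = \prod_{a \in S} (1-X/a). \]
We differentiate using the operators
\[ \partial_k = \frac{X^k}{k!} \frac{d^k}{dX^k}, \quad \text{which satisfy} \quad
   \partial_k X^u = \binom{u}{k}X^u, \quad
   \partial_k(FG) = \sum_{l=0}^k \partial_l(F)\,\partial_{k-l}(G). \]
Implied constants may depend on all the data of the theorem, including~$\xi$.

\subsubsection{Derivatives of $f_i$ and~$g_i$}

The first lemma is a standard consequence of regularity.

\begin{lemma} \label{derivatives-f}
There are a non-zero polynomial $e \in \Qbar[X]$ and an integer $c \geq \deg(e)$ such that $eq^k\partial_kf_i \in W(sk+c)$ for all $i$ and all $k \geq 0$.
\end{lemma}

\begin{proof}
Let $G_k = X^k\Gamma_{[k]}/k!$.
It has no poles at ordinary points, and it equals $(\partial_kU)U^{-1}$ for any local fundamental matrix~$U$.
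At an apparent singularity, $U$ is holomorphic, so $G_k$ has a pole of order $O(1)$, uniformly in~$k$.
At the other points take $U = VZ^B$, so that $\partial_kU = V_kZ^B$ with $V_k$ meromorphic, and $G_k = V_kV^{-1}$.
Each differentiation raises the order of the pole of~$V$ by at most~$1$, so $G_k$ has a pole of order at most $k+O(1)$ at each point of~$S$.
At $0$ and~$\infty$, the operator $\partial_k$ is a polynomial in $Z\,d/dZ$, which does not raise the order of a pole; so there $G_k$ has a pole of order~$O(1)$.

Hence there is a fixed non-zero $e_0 \in \Qbar[X]$ such that the entries of $e_0q^kG_k$ are polynomials of degree at most $sk+O(1)$.
By the Leibniz rule, $e_0^\delta q^k\partial_kf_i$ is a combination of the monomials of degree~$\delta$ in~$\uy$, with polynomial coefficients of degree at most $sk+O(1)$.
It lies in~$\cM$, so it is unchanged by a fixed $\Qbar(X)$-linear projection from the span of all these monomials onto~$\cM$.
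Take $e = e_0^\delta e_1$, where $e_1$ is a common denominator for the coordinates of the projected monomials in the basis $z_1,\dotsc,z_\ell$.
\end{proof}

Let $t > c$ be an integer, which will tend to infinity, and set
\[ n = (s+1)t, \qquad w = \kappa(t-c), \qquad L_k = eq^t\partial_k, \qquad W = W(n+st+c). \]
By Lemma~\ref{derivatives-f} and the Leibniz rule,
\begin{equation} \label{eqn:L-pf}
L_k(pf_i) \in W \quad \text{for all } k < t \text{ and all } p \in \Qbar[X] \text{ with } \deg(p) < n.
\end{equation}
The next lemma is where we use non-triviality.

\begin{lemma} \label{independence}
The $w$ power series $L_kg_i$, for $1 \leq i \leq \kappa$ and $c \leq k < t$, are $\Qbar$-linearly independent modulo~$W$.
\end{lemma}

\begin{proof}
Let $\cN$ be the module spanned by all the monomials of degree~$\delta$ in~$\uy$ over the local ring $\Qbar[X]_{(X-\xi)}$.
It contains~$W$, and it is closed under $d/dX$ because $\xi$ is ordinary.

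The $f_i$ are $\Qbar$-linearly independent modulo $(X-\xi)\cN$.
Indeed, if $\sum_i \beta_if_i$ lies in $(X-\xi)\cN$, then clearing denominators gives a functional relation of the form $p\sum_i \beta_iP_i - (X-\xi)Q$, where $p \in \Qbar[X]$ and $p(\xi)=1$.
Thus $\sum_i \beta_iP_i$ is trivial at~$\xi$, and all the $\beta_i$ vanish.

By the Leibniz rule,
\[ (X-\xi)^{k+1}\partial_kg_i \equiv (-\xi)^{k+1}f_i \pmod{(X-\xi)\cN}. \]
Let $G$ be a non-trivial $\Qbar$-linear combination of the $\partial_kg_i$ with $c \leq k < t$, and let $k$ be the largest index which occurs in it.
Then $(X-\xi)^{k+1}G$ is congruent to a non-trivial combination of the~$f_i$, so $(X-\xi)^kG \notin \cN$.
Since $q(\xi) \neq 0$, the polynomial $eq^t$ vanishes at~$\xi$ to order at most $c \leq k$.
Therefore $eq^tG \notin \cN$.
\end{proof}

\subsubsection{Two determinants}

Let $E$ be the $\Qbar$-span of $W$ and the $w$ series in Lemma~\ref{independence}, and let $N = \dim(E)$.
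The non-zero elements of~$E$ have exactly $N$ distinct orders of vanishing at~$0$, say $u_1 < \dotsb < u_N$.

For $l < t$, the product $(1-X/\xi)^t \, \partial_l \bigl( (1-X/\xi)^{-1} \bigr)$ is a polynomial of degree $t-1$.
So Lemma~\ref{derivatives-f} and the Leibniz rule give
\[ (1-X/\xi)^tE \subset W(n+st+t+c) = W(2n+c). \]
By Theorem~\ref{shidlovsky}, there is an integer~$M$ such that
\begin{equation} \label{eqn:M}
u_N < M, \qquad M = 2\lambda n + O(1).
\end{equation}
In particular, $N \leq M$ and $u_1 + \dotsb + u_N \leq M^2/2$.

For power series $F_1,\dotsc,F_N$, let $\Delta(F_1,\dotsc,F_N)$ be the determinant whose $(i,j)$ entry is the coefficient of $X^{u_i}$ in~$F_j$.
On a basis of~$E$ with orders $u_1,\dotsc,u_N$, the matrix is triangular with non-zero diagonal, and multiplying the basis by a series with constant term~$1$ does not alter this diagonal.
By multilinearity, $\Delta$ is non-zero on every basis of~$E$, and
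\begin{equation} \label{eqn:multiplier}
\Delta(\psi F_1,\dotsc,\psi F_N) = \Delta(F_1,\dotsc,F_N)
\quad \text{if all } F_j \in E \text{ and } \psi(0)=1.
\end{equation}

For $\nu \in \{0,n\}$, let $\Delta_\nu$ be the value of~$\Delta$ on the following $N$ series, taken in a fixed order:
\begin{enumerate}[(A)]
\item $X^jz_i$, for $1 \leq i \leq \ell$ and $0 \leq j < n+st+c$;
\item $L_k(X^\nu g_i)$, for $1 \leq i \leq \kappa$ and $c \leq k < t$.
\end{enumerate}
The series~(A) are a basis of~$W$, so $\Delta_0 \neq 0$ by Lemma~\ref{independence}.
Now $(X^n-\xi^n)g_i$ is the product of~$f_i$ with a polynomial of degree $n-1$, so \eqref{eqn:L-pf} gives
\[ L_k(X^ng_i) \equiv \xi^nL_k(g_i) \pmod{W}. \]
Hence the series~(B) lie in~$E$ for both values of~$\nu$, and $\Delta_n = \xi^{nw}\Delta_0$.

Multiply $e$ and the~$P_i$ by positive integers so that their coefficients are algebraic integers.
Enlarge~$K$ to contain these coefficients, $\xi$ and~$S$; this field does not depend on~$t$.
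By the product formula,
\begin{equation} \label{eqn:product-formula}
nw\,h(\xi) = \wsum{v} \log \max \{ \abs{\Delta_0}_v, \abs{\Delta_n}_v \}.
\end{equation}

It remains to bound the right hand side.
Write $Q_v = \prod_{a \in S} \max\{1,\abs{a}_v^{-1}\}$, so that $\sum'_v \log Q_v \leq H$.
The hypothesis that the relations are global is used only through the following fact:
\begin{equation} \label{eqn:radius}
\text{at every place~$v$, the $z_i$ and $g_i$ converge on the disc } \abs{x}_v < r_v.
\end{equation}
Indeed, the $z_i$ and~$f_i$ converge on this disc.
If $\xi$ lies outside it, then so does the pole of $(1-X/\xi)^{-1}$.
If $\xi$ lies inside it, then $f_i(\xi)=0$ in~$K_v$.

\subsubsection{Non-archimedean places}

\begin{lemma} \label{non-arch}
As $t \to \infty$,
\[ \wsum{v \nmid \infty} \log \max_\nu \abs{\Delta_\nu}_v
   \leq \frac{M^2}{2} \Bigl( (\log(\delta)+1)\sigma_y + \wsum{v \nmid \infty} \log\frac{1}{r_v} \Bigr)
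   + tw \wsum{v \nmid \infty} \log Q_v + o(t^2). \]
\end{lemma}

\begin{proof}
Let $b_v(u)$ be the maximum of~$1$ and the absolute values of the coefficients of index at most~$u$ in all the $z_i$ and~$g_i$.
The coefficients of~$q$ are bounded by~$Q_v$, while $e$ and the binomial coefficients are integral.
So the coefficient of~$X^u$ is bounded by $b_v(u)$ in a series~(A), and by $Q_v^tb_v(u)$ in a series~(B).
Therefore
\begin{equation} \label{eqn:non-arch-det}
\abs{\Delta_\nu}_v \leq Q_v^{tw} \prod_{0 \leq u < M} b_v(u).
\end{equation}

If $j_1 \geq \dotsb \geq j_\delta \geq 0$ have sum at most~$u$, then $j_l \leq u/l$.
Hence the coefficients of index at most~$u$ in the $z_i$ and~$f_i$ are bounded by $\prod_{l=1}^\delta a_v(\lfloor u/l \rfloor)$.
When $\abs{\xi}_v \geq 1$, the series $(1-X/\xi)^{-1}$ is $v$-integral, so this product also bounds $b_v(u)$.
At each of the finitely many places where $\abs{\xi}_v < 1$, we use instead \eqref{eqn:radius}, which gives $\log b_v(u) \leq u\log(1/r_v) + o(u)$.
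Since $\sum_{l \leq \delta} 1/l \leq \log(\delta)+1$, we obtain
\[ \wsum{v \nmid \infty} \log b_v(u)
   \leq u \Bigl( (\log(\delta)+1)\sigma_y + \wsum{v \nmid \infty} \log\frac{1}{r_v} \Bigr) + o(u). \]
Sum this over $u < M$ and apply~\eqref{eqn:non-arch-det}.
\end{proof}

\subsubsection{Archimedean places}

Here the binomial coefficients are large, so we bound the derivatives by Cauchy's inequality instead.

\begin{lemma} \label{arch}
Let $v$ be archimedean and fix $0 < r < r_v$.
As $t \to \infty$,
\[ \log \max_\nu \abs{\Delta_\nu}_v
   \leq \frac{M^2}{2}\log\frac{1}{r} + (tM+2nw)\log(2) + tw\log Q_v + o(t^2). \]
\end{lemma}

\begin{proof}
Embed $K$ in~$\CC$ by means of~$v$.
Let $\phi = 1-X/\xi$ if $\abs{\xi} \geq r_v$, and $\phi=1$ otherwise.
Thus $\abs{\phi(x)} \leq 2$ for $\abs{x}=r$.
Let $A$ be the set of roots~$a$ of~$\phi q$ with $\abs{a} \geq r_v$, and let $\Omega$ be the complement in~$\CC$ of the rays $[1,\infty) \cdot a$ for $a \in A$.
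The domain $\Omega$ is star-shaped, and outside the disc $\abs{x} < r_v$ it contains neither~$\xi$ nor a non-apparent singularity.
By \eqref{eqn:radius} and continuation along rays, the $g_i$ are holomorphic on~$\Omega$.

For $\abs{x}=r$, let $\epsilon(x) > 0$ be the minimum of~$1$ and the numbers $\abs{1-x/a}$ for $a \in A$.
Since $\epsilon(x)$ is either~$1$ or the absolute value of one of the linear factors of $\phi q$ at~$x$,
\begin{equation} \label{eqn:epsilon}
\abs{\phi(x)q(x)}/\epsilon(x) \leq 2\prod_{a \in S} (1+\abs{a}^{-1}) \leq 2^{s+1}Q_v.
\end{equation}
The distance from~$x$ to the ray through $a \in A$ is $\abs{x-a}$, which exceeds $r\epsilon(x)$.
So the closed discs with centre~$x$ and radius $r\epsilon(x)$, for $\abs{x}=r$, form a compact subset of~$\Omega$, independent of~$t$.
On this set, $X^\nu g_i = O(2^n)$.
By Cauchy's inequality, uniformly for $k < t$,
\[ \partial_k(X^\nu g_i)(x) = O\bigl( 2^n\epsilon(x)^{-t} \bigr). \]

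Multiply all the series (A) and~(B) by~$\phi^t$.
By~\eqref{eqn:multiplier}, this does not change~$\Delta_\nu$.
On the circle $\abs{x}=r$, the series~(A) are now bounded by $C2^t$, where $C \geq 1$ is independent of~$t$.
By \eqref{eqn:epsilon}, the series~(B) are bounded by $C2^n(2^{s+1}Q_v)^t = C4^nQ_v^t$.
Applying Cauchy's inequality to their coefficients and expanding the determinant, we get
\[ \abs{\Delta_\nu} \leq M!\,(C2^t)^M (4^nQ_v^t)^w \, r^{-M^2/2}. \]
Finally, $\log(M!\,C^M) = o(t^2)$.
\end{proof}

\subsubsection{Conclusion}

Fix $0 < \theta < 1$.
Substitute Lemma~\ref{non-arch}, and Lemma~\ref{arch} with $r = \theta r_v$, into~\eqref{eqn:product-formula}:
\[ nw\,h(\xi) \leq \frac{M^2}{2} \Bigl( (\log(\delta)+1)\sigma_y + \rho + \log\frac{1}{\theta} \Bigr)
   + (tM+2nw)\log(2) + twH + o(t^2). \]
Recall that $n = (s+1)t$, $\;w \sim \kappa t$ and $M \sim 2\lambda n$.
Divide by~$nw$, let $t \to \infty$ and then let $\theta \to 1$.
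This gives~\eqref{eqn:main}. \qed

\section{Unlikely intersections with lines in tori} \label{sec:tori}

A line through $(1,\dotsc,1)$ which is not contained in a proper algebraic subgroup of~$\GG_m^n$ has a parametrisation $(1+a_1\xi,\dotsc,1+a_n\xi)$, with the $a_i$ distinct and non-zero.
The bounds for such lines in \cite[Thm.~1.2 and Cor.~1.3]{Orr26} are implied by the following explicit case of \cite[Thm.~1]{BMZ99}.
No novelty is claimed for the method.

\begin{proposition}
Let $n \geq 2$, let $a_1,\dotsc,a_n \in \Qbar^\times$ be distinct and let $H = h(a_1) + \dotsb + h(a_n)$.
If $\xi \in \Qbar$ and the numbers $p_j = 1+a_j\xi$ are non-zero and multiplicatively dependent, then $h(\xi) \leq 3n(H+1)$.
\end{proposition}

\begin{proof}
After renumbering, we have $\prod_j p_j^{b_j} = 1$, where $\abs{b_1} = \max_j \abs{b_j} > 0$.
For $j \geq 2$, put $c_j = 1-a_j/a_1 \neq 0$, so that $p_j/c_j = 1 + (c_j^{-1}-1)p_1$.
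Let $\epsilon_v = \log(2)$ if $v$ is archimedean and $\epsilon_v=0$ otherwise.

If $\log\abs{(c_j^{-1}-1)p_1}_v \geq -\epsilon_v$ for some $j \geq 2$, then $\log\abs{1/p_1}_v \leq \log^+\abs{1/c_j}_v + 2\epsilon_v$.
Otherwise, $\bigl| \log\abs{p_j/c_j}_v \bigr| \leq \epsilon_v$ for every $j \geq 2$, while the multiplicative relation gives $\bigl| \log\abs{p_1}_v \bigr| \leq \sum_{j \geq 2} \bigl| \log\abs{p_j}_v \bigr|$.
In both cases,
\[ \log^+\abs{1/p_1}_v \leq \sum_{j \geq 2} \bigl| \log\abs{c_j}_v \bigr| + n\epsilon_v. \]
Summing over~$v$ gives $h(p_1) \leq 2\sum_{j \geq 2} h(c_j) + n\log(2)$.
Since $h(c_j) \leq H + \log(2)$ and $\xi = (p_1-1)/a_1$, we conclude that
\[ h(\xi) \leq (2n-1)H + (3n-1)\log(2) \leq 3n(H+1). \qedhere \]
\end{proof}

\end{document}
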